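# A short proof of De Stefani's counterexample to Ding's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Stefani found, over every field, a one-dimensional complete intersection domain with Auslander index 5 and generalized Loewy length 6. We derive his theorem from the definitions by multiplying one fraction by the three variables. No Hilbert function, multiplicity, associated graded ring or machine computation is needed. The same argument shows that the gap between the two invariants is unbounded, and answers a question of De Stefani about reductions.

## 1. Introduction

Let $(R,\mathfrak m)$ be a one-dimensional Gorenstein local ring. The Loewy length $\ell\ell(M)$ of a module $M$ of finite length is the least $n$ with $\mathfrak m^nM=0$. The *generalized Loewy length* of $R$ is
$$\operatorname{g\ell\ell}(R)=\min\{\,n:\ \mathfrak m^n\subseteq fR\text{ for some nonzerodivisor }f\in\mathfrak m\,\}.$$

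Auslander's invariant $\delta(M)$ is the least free rank of a maximal Cohen–Macaulay (MCM) module mapping onto $M$. The *index* of $R$ is the least $n$ with $\delta(R/\mathfrak m^n)=1$. Thus $\operatorname{index}(R)>n$ means exactly that $R/\mathfrak m^n$ is a quotient of an MCM module with no nonzero free summand.

Ding [5] conjectured that $\operatorname{index}(R)=\operatorname{g\ell\ell}(R)$ for Gorenstein local rings of any dimension. This holds when the residue field is infinite and the associated graded ring is Cohen–Macaulay [6]. Hashimoto and Shida [7] gave a counterexample over $\mathbb F_2$, and Bartels [1] gave further ones over finite fields. De Stefani [4, Lemma 3.1 and Theorem 3.2] disproved the conjecture over every field.

**Theorem 1 (De Stefani).** *Let $k$ be any field and let*
$$R=k[x,y,z]_{(x,y,z)}\big/(x^2-y^5,\ xy^2+yz^3-z^5).$$
*Then $R$ is a one-dimensional complete intersection domain, and*
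$$\operatorname{index}(R)=5<6=\operatorname{g\ell\ell}(R).$$

**Previous proofs.** The proof in [4] computes two colon ideals, the associated graded ring, its primary decomposition and its Hilbert function. These computations were made by machine and checked by hand, and their details are omitted there. The proof then excludes $\mathfrak m^5\subseteq fR$ in five cases, using multiplicity bounds, superficial elements and Macaulay's theorem.

The simplest treatment I know is due to Dao [3, Example 4.5]. Starting from the Hilbert function of $R$, he obtains $\operatorname{index}(R)\le5$ from his theory of Elias ideals. He also uses Ulrich ideals to reduce to elements $f$ of order one. For those elements he refers back to [4].

**What is new.** Section 2 proves all of Theorem 1 from the products of $\theta=xz^4/y$ with $x$, $y$ and $z$. The inequality $\operatorname{g\ell\ell}(R)\ge6$, previously the longest part, takes a few lines and uses no theory. The inequality $\operatorname{index}(R)\le5$ becomes a comparison of two coefficients.

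Beyond basic commutative algebra, the proof uses one textbook fact: over a Gorenstein local ring, the natural map $X\to X^{**}$ is an isomorphism for every MCM module $X$, where $X^*=\operatorname{Hom}_R(X,R)$ [2, Theorem 3.3.10].

Section 3, which is not needed for Theorem 1, applies the method to a family of rings with index $2n+1$ and generalized Loewy length $3n$.

## 2. Proof of Theorem 1

We first restate the definition of the index. The following lemma is a form of a known criterion; see [4, Proposition 2.10] and [3, Theorem 1.2 and Proposition 4.1], which rest on a formula of Ding. We prove it directly. The use of reflexivity to let $\theta$ act on a module goes back to Bass [8, §7].

**Lemma.** *Let $(R,\mathfrak m)$ be a one-dimensional Gorenstein local ring with total ring of fractions $Q$. Let $\theta\in Q\setminus R$ satisfy $\mathfrak m\theta\subseteq\mathfrak m$, and let $n\ge1$. Then $\operatorname{index}(R)>n$ if and only if $\mathfrak m(\theta-r)\subseteq\mathfrak m^n$ for some $r\in R$.*

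*Proof.* Suppose $r$ exists. Replacing $\theta$ by $\theta-r$, we may assume $\mathfrak m\theta\subseteq\mathfrak m^n$. The module $X=R+R\theta\subseteq Q$ is torsion-free, hence MCM. If $s\in R$ and $s\theta\in R$, then $s\in\mathfrak m$, because $\theta\notin R$. Hence $a+s\theta\mapsto a+\mathfrak m^n$ is a well-defined surjection $X\to R/\mathfrak m^n$. Every $\varphi\in X^*$ is multiplication by $s=\varphi(1)$, and $s\theta\in R$ gives $\varphi(X)\subseteq\mathfrak mX\subseteq\mathfrak m$. So $X$ has no free summand.

Conversely, let $\pi:X\to R/\mathfrak m^n$ be surjective, with $X$ MCM and without free summands. Choose $\xi\in X$ with $\pi(\xi)=1$. Every $\varphi\in X^*$ has image in $\mathfrak m$, so $\varphi\mapsto\theta\varphi(\xi)$ is an element of $X^{**}=X$. Call it $\xi'$. Then $a\xi'=(a\theta)\xi$ for all $a\in\mathfrak m$. If $r\in R$ lifts $\pi(\xi')$, applying $\pi$ gives $ar\equiv a\theta\pmod{\mathfrak m^n}$. ∎

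Now let $R$ be the ring of Theorem 1. The quotient
$$R/yR=k[x,z]/(x^2,z^5)$$
is Artinian, so $R$ is a one-dimensional complete intersection and $y$ is a nonzerodivisor. Since $xz^4\notin yR$, the fraction $\theta=xz^4/y$ does not lie in $R$. The relations $x^2=y^5$ and $z^5=y(xy+z^3)$ give
$$x\theta=y^4z^4,\qquad y\theta=xz^4,\qquad z\theta=xz^3+y^6.$$
In particular,
$$x\theta\equiv0,\qquad y\theta\equiv0,\qquad z\theta\equiv xz^3\pmod{\mathfrak m^5}.\tag{1}$$

**The generalized Loewy length is 6.** The ring $R/yR$ has Loewy length 6. Suppose that $\mathfrak m^5\subseteq fR$ for a nonzerodivisor $f=ax+by+cz$, where $a,b,c\in R$. By (1), $f\theta\equiv cxz^3\pmod{\mathfrak m^5}$.

If $c\in\mathfrak m$, then $cxz^3\in\mathfrak m^5$. If $c$ is a unit, then $z\in(x,y,f)$, so
$$xz^3\in(x^2,\,xy^3,\,f)\subseteq\mathfrak m^5+fR,$$
because $x^2=y^5$ and $xy^3=yz^5-y^2z^3$. In either case $f\theta\in\mathfrak m^5+fR=fR$. Cancelling $f$ gives $\theta\in R$, a contradiction.

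**The index is 5.** By (1) we have $\mathfrak m\theta\subseteq\mathfrak m^4$, so the Lemma gives $\operatorname{index}(R)>4$. If $\operatorname{index}(R)>5$, then the Lemma and (1) give a polynomial $r$ such that $yr=0$ and $zr=xz^3$ in
$$R/\mathfrak m^5=k[x,y,z]\big/\big((x^2,\ xy^2+yz^3)+(x,y,z)^5\big).$$
The coefficients of $xyz^2$ and $xz^3$ are well defined on this quotient, since these monomials have degree 4 and are divisible by none of $x^2$, $xy^2$, $yz^3$. So $yr=0$ says that the coefficient of $xz^2$ in $r$ is $0$, while $zr=xz^3$ says that it is $1$. This is a contradiction.

**The ring is a domain.** Identify $k[x,y]/(x^2-y^5)$ with $C=k[t^2,t^5]$ by $x=t^5$ and $y=t^2$. Then $R$ is a localization of $C[z]/(g)$, where $g=z^5-t^2z^3-t^9$. The ring $C[z]/(g)$ is free over $C$, so it embeds in $k(t)[z]/(g)$. With $s=1/t$ and $w=z/t^2$, we have
$$t^{-10}g=w^5-s^2w^3-s.$$
This is irreducible over $k(s)=k(t)$ by Eisenstein's criterion, so $k(t)[z]/(g)$ is a field. This completes the proof of Theorem 1. ∎

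**Remark.** The proof shows that the conjecture fails because two quantifiers cannot be exchanged. For each $f\in\mathfrak m$ there is an $r\in R$ with $f\theta\equiv fr\pmod{\mathfrak m^5}$, and this forces $\operatorname{g\ell\ell}(R)>5$. No single $r$ works for all $f$, and this forces $\operatorname{index}(R)\le5$.

## 3. An unbounded gap

In the examples of [4], the two invariants differ by one. De Stefani also asked whether, for a Gorenstein local ring with infinite residue field, $\operatorname{g\ell\ell}(R)$ is always attained by a system of parameters generating a reduction of $\mathfrak m$ [4, Questions 4.5(ii)]. The next theorem, which I have not found in the literature, gives arbitrarily large gaps. For $n\ge3$ it also answers this question negatively. The case $n=2$ is De Stefani's ring.

**Theorem 2.** *Let $k$ be any field, let $n\ge2$, and let*
$$R=k[x,y,z]_{(x,y,z)}\big/(x^2-y^{6n-7},\ xy^2+yz^{2n-1}-z^{3n-1}).$$
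*Then $R$ is a one-dimensional complete intersection domain with*
$$\operatorname{index}(R)=2n+1,\qquad\operatorname{g\ell\ell}(R)=3n.$$
*Moreover, $\ell\ell(R/fR)\ge4n-2$ whenever $fR$ is a reduction of $\mathfrak m$.*

*Proof.* The ring $R/yR=k[x,z]/(x^2,z^{3n-1})$ has Loewy length $3n$. As before, $R$ is a one-dimensional complete intersection, $\operatorname{g\ell\ell}(R)\le3n$, and $\theta=xz^{3n-2}/y\notin R$. We have
$$x\theta=y^{6n-8}z^{3n-2},\qquad y\theta=xz^{3n-2},\qquad z\theta=xz^{2n-1}+y^{6n-6},\tag{2}$$
and hence
$$x\theta\equiv0,\qquad y\theta\equiv0,\qquad z\theta\equiv xz^{2n-1}\pmod{\mathfrak m^{3n-1}}.\tag{3}$$
We use the inequalities $2n+1\le3n-1\le4n-3\le6n-7$ freely.

*Domain.* Put $x=t^{6n-7}$ and $y=t^2$, and argue as in Section 2 with
$$g=z^{3n-1}-t^2z^{2n-1}-t^{6n-3}.$$
The same substitution gives the Eisenstein polynomial $t^{2-6n}g=w^{3n-1}-s^{2n-2}w^{2n-1}-s$.

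*Index.* By (3), $\mathfrak m\theta\subseteq\mathfrak m^{2n}$, so $\operatorname{index}(R)>2n$. If $\operatorname{index}(R)>2n+1$, then some polynomial $r$ satisfies $yr=0$ and $zr=xz^{2n-1}$ in $R/\mathfrak m^{2n+1}$. As in Section 2, the coefficients of $xyz^{2n-2}$ and $xz^{2n-1}$ are well defined on this quotient. So the coefficient of $xz^{2n-2}$ in $r$ is both $0$ and $1$, a contradiction.

*Generalized Loewy length.* Let $0\ne f\in\mathfrak m$. Since $R/(x,y)=k[z]/(z^{3n-1})$, after multiplying $f$ by a unit we can write
$$f=ax+by+z^j\qquad\text{with } a,b\in R,\ j\ge1.\tag{4}$$
Suppose that $\mathfrak m^{3n-1}\subseteq fR$. By (3), the image of $f\theta$ in $B=R/fR$ is $xz^{2n-2+j}$. We show that this image is zero, which contradicts $\theta\notin R$.

For $j\ge n$ it lies in $\mathfrak m^{3n-1}B=0$, so let $j\le n-1$. In $B$ we have $x^2=0$, $xy^2=-yz^{2n-1}$ and $z^j=-(ax+by)$. Therefore
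$$xz^{2j}=b^2xy^2=-b^2yz^{2n-1}=b(ax+z^j)z^{2n-1},$$
that is,
$$(1-abz^{2n-1-2j})\,xz^{2j}=bz^{2n-1+j}.$$
The first factor is a unit. Multiplying by $z^{2n-2-j}$ gives $xz^{2n-2+j}\in z^{4n-3}B=0$, as required.

*Reductions.* The $t$-adic Newton polygon of $g$ has vertices $(0,6n-3)$, $(2n-1,2)$ and $(3n-1,0)$, so $g$ has a root of value $2/n$. Since $g$ is irreducible over $k(t)$, the $t$-adic valuation extends to a valuation $v$ of the fraction field of $R$ with
$$0<v(z)=2/n<v(y)=2<v(x)=6n-7.$$
In particular, $v\ge0$ on $R$. If $fR$ is a reduction of $\mathfrak m$, then $\mathfrak m^{i+1}=f\mathfrak m^i$ for some $i$, so $v(f)=v(z)$. This forces $j=1$ in (4), and hence $\mathfrak m=(x,y,f)$. Since $xy^2\in\mathfrak m^{2n}$, it follows that
$$x\mathfrak m^{2n-1}\subseteq(x^2,\,xy^{2n-1},\,f)\subseteq\mathfrak m^{4n-3}+fR.$$
By (2), $f\theta\in x\mathfrak m^{2n-1}+\mathfrak m^{4n-3}\subseteq\mathfrak m^{4n-3}+fR$. As $f\theta\notin fR$, we conclude that $\mathfrak m^{4n-3}\not\subseteq fR$. ∎
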